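\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\kg}{\mathfrak g}
\newcommand{\kB}{\mathfrak B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\S}{\mathbb S}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\del}{\partial}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\title[Non-Abelian chaos by martingales]{A martingale construction of non-Abelian multiplicative chaos on the circle}
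\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baverez's theorem that a Hermitian Yang--Mills metric sampled from a Kac--Moody unitarising measure converges at the boundary, after renormalisation, to a matrix-valued measure. We show that the unitarising measure is stationary for a linear stochastic differential equation. Up to a factor which is continuous on the closed disc, the renormalised metric is then the terminal value of a martingale, and convergence follows from one scalar Gr\"onwall inequality. No Knizhnik--Zamolodchikov equation is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main result}
Kahane constructed Gaussian multiplicative chaos as the limit of a positive martingale \cite{Kahane85}. A matrix-valued Gaussian version appeared in \cite{CRV13}. Recently, Baverez \cite{Bav26b} built a matrix-valued chaos from the non-Gaussian Kac--Moody unitarising measures of \cite{Bav26a}. These measures are defined by a symmetry and come with no evident martingale structure. In this note we exhibit one, which brings the construction back to Kahane's argument.

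Let $G$ be a compact connected Lie group with dual Coxeter number $\check h$, and let $D_0G_\C$ be the group of holomorphic maps $g:\D\to G_\C$ with $g(0)=1$. The Hermitian Yang--Mills metrics normalised at $0$ are the functions $H=g^*g$ with $g\in D_0G_\C$. We may therefore regard the unitarising measure $\nu_\kappa$, $\kappa<-2\check h$, as the law of either $g$ or $H$. Fix an irreducible unitary representation of $G$ on $V$, with holomorphic extension $\varrho$ to $G_\C$ and differential $\rho$. The constants $\Omega_\rho$ and $\lambda_\rho^+$ are recalled in Section~\ref{subsec:lie}.

\begin{theorem}\label{thm:main}
Let $\kappa<\min(-2\check h,-\check h-2\lambda_\rho^+)$ and let $H$ have law $\nu_\kappa$. As $\epsilon\to0$, the measures
\[
\d M^\epsilon(e^{i\theta}):=(1-e^{-2\epsilon})^{\frac{-\Omega_\rho}{\kappa+\check h}}\,\varrho\big(H(e^{-\epsilon+i\theta})\big)\,\d\theta
\]
converge weakly in probability to a non-trivial random measure $M$.

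Moreover, for each Borel set $A\subset\S^1$, we have $M^\epsilon(A)\to M(A)$ in probability, and $M(A)$ is almost surely positive definite if $A$ has positive Lebesgue measure.
\end{theorem}

This is \cite[Theorem 1.1]{Bav26b}, with non-triviality made precise. The proof rests on the identity in law
\begin{equation}\label{eq:star}
g(z)\overset{\text{law}}{=}X_1(z)\,g(z/e)\,X_1(0)^{-1}
\end{equation}
between random functions on $\D$, where $X$ is independent of $g$ and solves $\d X_t=\d W_t\,X_t$ for an explicit Gaussian noise $W$. The last two factors are continuous up to the boundary, and $\varrho(X_t^*X_t)$ is a martingale once divided by its mean.

\subsection{Discussion}
The proof in \cite{Bav26b} goes through differential equations of Knizhnik--Zamolodchikov type for three correlation functions. The two-point equations contain a term with a pole on the diagonal, which requires a separate argument. Here the Kac--Moody symmetry is used once, to prove \eqref{eq:star}. No correlation function of $\nu_\kappa$ is computed or differentiated, and we do not need to know that these functions are finite. Besides It\^o calculus, the inputs for convergence are the integration by parts formula \eqref{eq:ibp} coming from the definition of $\nu_\kappa$, and Echeverr\'ia's criterion for finite dimensional diffusions. We treat the normalisation $g(0)=1$ differently from \cite{Bav26b}; Remarks \ref{rem:frame} and \ref{rem:zero} compare the two treatments.

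Several of the ideas have precedents. Lemma \ref{lem:sugawara} is a form of the classical Sugawara formula for $L_0$ \cite[Chapter 15]{dFMS}, which we verify directly. Baverez asked in \cite[Section 1.4.4]{Bav26a} whether the Sugawara operators generate Markov processes, as the Virasoro operators do in Liouville theory \cite{BGKRV24}. In the Abelian case, our process is the familiar Ornstein--Uhlenbeck dynamics of the Fourier modes of the free field. Identity \eqref{eq:star} is a non-commutative analogue of $\star$-scale invariance \cite{ARV13}. Quasi-invariant measures of the same kind as $\nu_\kappa$ were studied earlier by Pickrell; see \cite{Pickrell} and the references therein.

\section{Preliminaries}

\subsection{Lie groups}\label{subsec:lie}
We keep the conventions of \cite{Bav26b}. The group $G$ is semisimple, and $\kB$ is a basis of $i\kg$ which is orthonormal for the normalised invariant form $\tr$, so that
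\begin{equation}\label{eq:coxeter}
\sum_{b\in\kB}[b,[b,x]]=2\check h\,x,\qquad x\in\kg_\C.
\end{equation}
We realise $G$ as a group of unitary matrices. The tensor $\sum_bb\otimes b$ is invariant under the adjoint action of $G_\C$, and hence the matrix $\sum_bb^2$ commutes with $G_\C$ and $\kg_\C$.

The operators $\rho(b)$ are Hermitian, $\sum_b\rho(b)^2=\Omega_\rho\mathrm{Id}_V$, and $\lambda_\rho^+$ is the largest eigenvalue of $\sum_b\rho(b)\otimes\rho(b)$. Testing this operator on $\xi\otimes\xi$ gives
\begin{equation}\label{eq:lambda}
\sum_{b\in\kB}\langle\xi,\rho(b)\xi\rangle^2\leq\lambda_\rho^+|\xi|^4,\qquad\xi\in V.
\end{equation}
We set
\[
\check\kappa:=-2\check h-\kappa,\qquad\sigma^2:=\frac1{\check\kappa+\check h}=\frac{-1}{\kappa+\check h},\qquad\eta:=2\sigma^2\lambda_\rho^+.
\]
The hypothesis of Theorem \ref{thm:main} says that $\check\kappa>0$ and $\eta<1$.

\subsection{Kac--Moody unitarising measures}
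For $g\in D_0G_\C$, write
\[
g=1+\sum_{j\geq1}g_jz^j,\qquad\beta:=\del_zg\,g^{-1}=\sum_{b\in\kB,\,m\geq1}\beta_{b,m}\,b\,z^{m-1},\qquad\beta_{b,0}:=0.
\]
An analytic loop $\chi$ in $G$ acts on the left through the Birkhoff factorisation $\chi g=(\chi\cdot g)h$, where $\chi\cdot g\in D_0G_\C$ and $h$ extends holomorphically to the exterior of the disc, including $\infty$. Denote by $[\,\cdot\,]_{>0}$ the part of a Laurent series with positive exponents. Infinitesimally, the loop $bz^m$ acts by
\[
D_{b,m}g:=g\,[z^mg^{-1}bg]_{>0},\qquad m\in\Z.
\]
In particular, $D_{b,0}g=[b,g]$, and $D_{b,m}g=z^mbg$ for $m\geq1$. We also set $L_0g:=z\del_zg$. We view $D_{b,m}$ and $L_0$ as holomorphic vector fields with polynomial coefficients in the entries of the $g_j$, and write $\bar D_{b,m}$, $\bar L_0$ for their conjugates. A \emph{test function of order $n$} is a smooth, compactly supported function of the matrices $g_1,\dots,g_n$.

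The measure $\nu_\kappa$ is defined in \cite[Theorem 1.1, item 1]{Bav26a} by its quasi-invariance under the left action: it transforms like $e^{-\check\kappa\mathscr S}$ times an invariant measure, where $\mathscr S$ is the K\"ahler potential. Along $\chi=\exp(\varepsilon bz^{-m}-\bar\varepsilon bz^m)$, the derivative $\del_\varepsilon|_{\varepsilon=0}$ of the action is $D_{b,-m}-\bar D_{b,m}$, and that of $\mathscr S$ is $-\beta_{b,m}$. The infinitesimal form of the definition is thus the following. For each test function $F$ of order $n$, each $b\in\kB$ and $0\leq m\leq n$, both integrands below are integrable and
\begin{equation}\label{eq:ibp}
\int(D_{b,-m}+\check\kappa\beta_{b,m})F\,\d\nu_\kappa=\int\bar D_{b,m}F\,\d\nu_\kappa.
\end{equation}
The case $m=0$ is the invariance under conjugation by $G$, which is built into the definition in \cite[Section 2.3]{Bav26b}. We use nothing else about $\nu_\kappa$: the proof applies to any probability measure on $D_0G_\C$ satisfying \eqref{eq:ibp}.

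\begin{remark}\label{rem:frame}
The formula quoted in \cite[eq.~(2.4)]{Bav26b} is the companion one at level $\kappa$. It reads $\int\cJ_uF\,\d\nu_\kappa=-\kappa\int\alpha(u)F\,\d\nu_\kappa$, where $\cJ_ug=[gug^{-1}]_{\geq0}\,g$ and $\alpha(u)=\mathrm{Res}_0\,\tr(ug^{-1}\del_zg)$. One passes from it to \eqref{eq:ibp} by a change of frame. For $m\geq1$, put $v=bz^{-m}$ and
\[
u=[g^{-1}vg]_{<0}=\sum_{a\in\kB}\sum_{j=1}^mu_{a,j}(g)\,az^{-j}.
\]
Then $\alpha(u)=\beta_{b,m}$, and $\cJ_u$ acts on $F(g\,g(0)^{-1})$ as $\bar D_{b,m}-D_{b,-m}$. Apply the formula for $az^{-j}$ to $u_{a,j}(g)F(g\,g(0)^{-1})$ and sum over $a,j$. The Leibniz rule produces the extra coefficient $\sum_{a,j}\cJ_{az^{-j}}u_{a,j}$. This is the trace of $x\mapsto[\Ad_g^{-1}\ad_v[\Ad_gx]_{\geq0}]_{<0}$ on the negative modes, namely
\[
\mathrm{Res}_0\,\Tr(\Ad_g^{-1}\,\ad_v\,\del_z\Ad_g)=\mathrm{Res}_0\,\Tr(\ad_v\,\ad_\beta)=2\check h\beta_{b,m}.
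\]
It turns $-\kappa$ into $\check\kappa$. We prefer \eqref{eq:ibp} because the fields $D_{b,m}$ preserve the condition $g(0)=1$, whereas the fields $\cJ_u$ move $g(0)$.
\end{remark}

\subsection{Diffusions and matrix-valued measures}\label{subsec:measures}
We use the following case of Echeverr\'ia's criterion \cite[Chapter 4, Theorem 9.17]{EK86}. \emph{Let $\cL$ be the generator of a stochastic differential equation on $\R^k$ with globally Lipschitz, time-independent coefficients. A probability measure $\mu$ such that $\int\cL F\,\d\mu=0$ for all $F\in C_c^\infty(\R^k)$ is stationary for this equation.}

Our measures on $\S^1$ take values in the non-negative Hermitian endomorphisms of $V$, and weak convergence is understood entrywise. The trace of the total mass bounds the total variation of each entry, which gives two standard facts about random measures $(N^r)_{r<1}$ as $r\to1$.
\begin{enumerate}
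\item[(a)] If $N^r(f)$ converges in probability for each continuous $f$, then $N^r$ converges weakly in probability to a random measure $N$.
\item[(b)] If in addition $R_r$ are random continuous $\mathrm{End}(V)$-valued functions converging uniformly to $R$ almost surely, then $R_r^*\,\d N^rR_r\to R^*\,\d N\,R$ weakly in probability.
\end{enumerate}
Indeed, any sequence $r\to1$ has a subsequence along which $N^r(f)$ converges almost surely for all $f$ in a countable dense set containing $1$. Along it the total variations are almost surely bounded, so both convergences hold almost surely, with $N$ given by the Riesz representation theorem.

\section{Proof of Theorem \ref{thm:main}}

Set $w_0:=1$ and $w_m:=2$ for $m\geq1$. The symbol $\sum_{b,m}$ denotes a sum over $b\in\kB$ and $m\geq0$. If $F$ is a test function of order $n$, then so is $D_{b,m}F$ for $m\geq0$, and it vanishes for $m>n$. The sums of operators below are therefore finite.

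\subsection{A variational formula}

\begin{lemma}\label{lem:sugawara}
For each test function $F$, we have on $D_0G_\C$
\[
\frac12\sum_{b,m}w_m(D_{b,-m}+\check\kappa\beta_{b,m})D_{b,m}F=(\check\kappa+\check h)L_0F.
\]
\end{lemma}

\begin{proof}
Since $\sum_{b,m}\beta_{b,m}D_{b,m}g=z\beta g=L_0g$, it suffices to show that $S:=\frac12\sum_{b,m}w_mD_{b,-m}D_{b,m}$ equals $\check hL_0$. Expand $g^{-1}bg=\sum_kb_kz^k$, with $b_k=0$ for $k<0$, so that $D_{b,m}g=g\sum_{j\geq1}b_{j-m}z^j$.

The second order part of $SF$ is the holomorphic Hessian of $F$ applied to $\frac12\sum_b\sum_{m\in\Z}D_{b,-m}g\otimes D_{b,m}g$. It is thus linear in the tensors
\[
\sum_b\sum_{m\in\Z}b_{i+m}\otimes b_{j-m},\qquad i,j\geq1.
\]
Such a tensor is the coefficient of $z^{i+j}$ in $\sum_bg^{-1}bg\otimes g^{-1}bg=\sum_bb\otimes b$, so it vanishes. Hence $S$ is a vector field, and it remains to compute $Sg$. We have
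\[
\sum_{m\geq1}z^mD_{b,-m}g=g\sum_{k\geq1}(k-1)b_kz^k=g\big(z\del_z(g^{-1}bg)-g^{-1}bg+b\big)=z[b,\beta]g-[b,g].
\]
As $D_{b,-m}D_{b,m}g=z^mb\,D_{b,-m}g$ for $m\geq1$, this gives
\[
Sg=\sum_b\Big(\tfrac12[b,[b,g]]-b[b,g]\Big)+z\sum_bb[b,\beta]\,g.
\]
Now $\sum_bb[b,x]=\frac12\sum_b[b,[b,x]]$ for any matrix $x$ commuting with $\sum_bb^2$. So the first sum is zero, and $Sg=\check hz\beta g=\check hL_0g$ by \eqref{eq:coxeter}.
\end{proof}

\subsection{The identity in law}
Let $(B^{b,m})_{b\in\kB,m\geq0}$ be independent complex Brownian motions with $\E|B^{b,m}_t|^2=t$. For $t\in[0,1]$ and $|z|<e^{1-t}$, define $X_t(z)$ by
\begin{equation}\label{eq:sde}
\d X_t(z)=\sigma\sum_{b,m}\sqrt{w_m}\,(e^{t-1}z)^m\,b\,X_t(z)\,\d B^{b,m}_t,\qquad X_0(z)=1.
\end{equation}
The bracket of any two of the $B^{b,m}$, equal or not, is zero, so It\^o's formula has no second order term for holomorphic functions. In particular, \eqref{eq:sde} is also a Stratonovich equation, $X_t(z)$ lies in $G_\C$, and $\varrho(X_t(z))$ solves \eqref{eq:sde} with $\rho(b)$ in place of $b$.

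The Picard iterates of these linear equations are holomorphic in $z$ and converge locally uniformly in every $L^p$, $p<\infty$. Thus $X_t$ and $\varrho(X_t)$ are holomorphic $L^p$-valued functions on $\{|z|<e^{1-t}\}$. By Cauchy's estimates their Taylor series converge there almost surely, and we work with these holomorphic versions. For $t<1$, the domain contains $\bar\D$.

\begin{proposition}\label{prop:star}
If $g$ has law $\nu_\kappa$ and is independent of the Brownian motions, then $z\mapsto X_1(z)g(z/e)X_1(0)^{-1}$ has law $\nu_\kappa$.
\end{proposition}

\begin{proof}
Let $\gamma_t(z):=X_t(e^{1-t}z)\,g(e^{-t}z)\,X_t(0)^{-1}$, so that $\gamma_0=g$. The product rule gives, coefficient by coefficient,
\[
\d\gamma_t=-L_0\gamma_t\,\d t+\sigma\sum_{b,m}\sqrt{w_m}\,D_{b,m}\gamma_t\,\d B_t^{b,m}.
\]
The first $n$ Taylor coefficients of $\gamma_t$ therefore solve a closed finite dimensional equation with affine coefficients, whose generator is
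\[
\cL=\sigma^2\Delta-L_0-\bar L_0,\qquad\Delta:=\sum_{b,m}w_m\bar D_{b,m}D_{b,m}.
\]
Let $F$ be a test function of order $n$. Applying \eqref{eq:ibp} to each $D_{b,m}F$ in Lemma \ref{lem:sugawara}, we get
\[
\int L_0F\,\d\nu_\kappa=\frac{\sigma^2}2\int\Delta F\,\d\nu_\kappa.
\]
The operator $\Delta$ is real, since $D_{b,m}$ and $\bar D_{b,m}$ commute, so the same holds for $\bar L_0$. Hence $\int\cL F\,\d\nu_\kappa=0$. By Echeverr\'ia's criterion, the first $n$ coefficients of $\gamma_1$ have the same joint law as those of $\gamma_0$, and $n$ is arbitrary.
\end{proof}

\subsection{The martingale}\label{subsec:martingale}
For $x\in\D$, let $P(x):=\Re\sum_{m\geq0}w_mx^m=\Re\frac{1+x}{1-x}>0$ be the Poisson kernel, and
\[
\Phi_t(x):=\exp\int_0^tP(e^{2s-2}x)\,\d s=e^t\,\frac{|1-e^{-2}x|}{|1-e^{2t-2}x|}.
\]
For $t\in[0,1]$ and $r\in(0,1)$, we have
\begin{equation}\label{eq:domination}
\Phi_t(re^{i\theta})\leq\Phi_1(re^{i\theta})\leq4e\,|1-e^{i\theta}|^{-1}.
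\end{equation}
Define
\[
Y_t(z):=\Phi_t(|z|^2)^{-\sigma^2\Omega_\rho}\,\varrho(X_t(z))^*\varrho(X_t(z)),\qquad\d N^r_t(e^{i\theta}):=Y_t(re^{i\theta})\,\d\theta.
\]

\begin{proposition}\label{prop:L2}
For $z\in\D$, $(Y_t(z))_{t\in[0,1]}$ is a martingale with mean $\mathrm{Id}_V$. If $\eta<1$, then $N_1^r(f)$ converges in $L^2$ as $r\to1$, for every bounded Borel function $f$.
\end{proposition}

\begin{proof}
By polarisation, it is enough to treat $y_t(z):=\langle v,Y_t(z)v\rangle>0$ for a unit vector $v$. Let $\xi=\varrho(X_t(z))v$ and $p^b_t(z):=\langle\xi,\rho(b)\xi\rangle/|\xi|^2\in\R$. The drift of $|\xi|^2$ is $\sigma^2\Omega_\rho P(e^{2t-2}|z|^2)|\xi|^2$, which the prefactor in $Y_t$ cancels. This leaves
\[
\d y_t(z)=2\sigma\,y_t(z)\sum_{b,m}\sqrt{w_m}\,p_t^b(z)\,\Re\big((e^{t-1}z)^m\,\d B_t^{b,m}\big).
\]
By \eqref{eq:lambda}, $\sum_bp_t^b(z)^2\leq\lambda_\rho^+$. Hence $y(z)$ is a square integrable martingale, and for $z,\zeta\in\D$,
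\[
\d\langle y(z),y(\zeta)\rangle_t=2\sigma^2\Big(\sum_bp^b_t(z)p^b_t(\zeta)\Big)P(e^{2t-2}z\bar\zeta)\,y_t(z)y_t(\zeta)\,\d t.
\]
By Cauchy--Schwarz, $q(t):=\E[y_t(z)y_t(\zeta)]$ satisfies $|q'(t)|\leq\eta P(e^{2t-2}z\bar\zeta)\,q(t)$. Since $q(0)=1$, Gr\"onwall's lemma gives
\begin{equation}\label{eq:gronwall}
q(t)\leq\Phi_t(z\bar\zeta)^\eta,\qquad\text{and then}\qquad|q'(t)|\leq\del_t\big(\Phi_t(z\bar\zeta)^\eta\big).
\end{equation}
The covariance of the increments $y_1(z)-y_t(z)$ and $y_1(\zeta)-y_t(\zeta)$ is $q(1)-q(t)$. Therefore
\[
\E\big|\langle v,(N^r_1(f)-N^r_t(f))v\rangle\big|^2\leq2\pi\|f\|_\infty^2\int_0^{2\pi}(\Phi_1^\eta-\Phi_t^\eta)(r^2e^{i\theta})\,\d\theta.
\]
As $\eta<1$, \eqref{eq:domination} and dominated convergence show that the right-hand side tends to $0$ when $r\to1$ and then $t\to1$. For fixed $t<1$, the map $Y_t:\bar\D\to L^2$ is continuous, so $N_t^r(f)$ converges in $L^2$ as $r\to1$. It follows that $N_1^r(f)$ is Cauchy in $L^2$.
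\end{proof}

\subsection{Completing the proof}\label{subsec:end}
By Proposition \ref{prop:L2} and fact (a), $N_1^r$ converges weakly in probability to a measure $N$, and both have mean $\mathrm{Id}_V\,\d\theta$. Convergence in probability of $M^\epsilon$ depends only on the law of $H$, so by Proposition \ref{prop:star} we may take $H=\gamma_1^*\gamma_1$. With $r=e^{-\epsilon}$, we then have for $z\in\S^1$
\[
\d M^\epsilon(z)=R(rz)^*\,\d N_1^r(z)\,R(rz),\qquad R(z):=\Big(e-\frac{|z|^2}e\Big)^{\sigma^2\Omega_\rho/2}\varrho\big(g(z/e)X_1(0)^{-1}\big).
\]
The function $R$ is continuous and invertible on $\bar\D$. By fact (b), $M^\epsilon$ converges weakly in probability to $\d M:=R^*\,\d N\,R$, which is non-trivial because $N$ is. This proves the first assertion of Theorem \ref{thm:main}.

\smallskip
\textbf{Borel sets.} Since $N_1^r$ and $N$ have mean $\mathrm{Id}_V\,\d\theta$, the convergence $N_1^r(f)\to N(f)$ in $L^1$ extends from continuous to bounded Borel $f$, by density in $L^1(\d\theta)$. Applying (a) and (b) to the measures $\mathbf 1_AN_1^r$ gives $M^\epsilon(A)\to M(A)$ in probability.

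\smallskip
\textbf{Positive definiteness.} Let $A$ have positive Lebesgue measure. For $t<1$, the measure $\d N':=\varrho(X_t^{-1})^*\,\d N\,\varrho(X_t^{-1})$ is a function of $X_1X_t^{-1}$ by (b), hence of the Brownian increments after time $t$. So is the event $\{N(A)=0\}=\{N'(A)=0\}$. As $\E N(A)\neq0$, this event has probability $0$ by Kolmogorov's zero-one law. Next, \eqref{eq:domination} and \eqref{eq:gronwall} give $\E\langle v,N(I)v\rangle^2\leq C|I|^{2-\eta}$ for arcs $I$. Summing over finer and finer partitions of $\S^1$ shows that $N$ has no atoms.

Now take $t=\frac12$ and condition on $(N',g)$, which is independent of $X_t$. Write $\d N'=T\,\d\mu$ with $\mu=\Tr\,N'$, $T\geq0$ and $\Tr\,T=1$. Set $x(z):=X_t(z)g(z/e)$ and $d:=\dim V$. The matrix $M(A)$ is congruent to $\int_A\varrho(x)^*T\varrho(x)\,\d\mu$. A null vector of this integral is annihilated by the integrand $\mu$-a.e. So if $M(A)$ is singular, then
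\begin{equation}\label{eq:det}
\det\sum_{j=1}^d\varrho(x(z_j))^*\,T(z_j)\,\varrho(x(z_j))=0
\end{equation}
for $\mu^{\otimes d}$-a.e. $(z_1,\dots,z_d)\in A^d$. Since $\mu(A)>0$ and $\mu$ has no atoms, it suffices by Fubini to show that \eqref{eq:det} has probability $0$ for fixed distinct $z_j$.

The determinant is a real-analytic function of $(x(z_j))_j\in G_\C^d$. It is not identically zero: by irreducibility, each term can in turn be chosen to increase the rank of the sum, until the rank is full. Finally, $(x(z_j))_j$ has a density on $G_\C^d$, because the diffusion $(X_s(z_j))_j$, $s\leq\frac12$, is elliptic by the invertibility of the Vandermonde matrix of the $z_j$. This ends the proof of Theorem \ref{thm:main}.\qed

\begin{remark}\label{rem:zero}
The terms with $m=0$ in \eqref{eq:sde} come from maintaining the condition $g(0)=1$, which the computations of \cite[Section 3.1]{Bav26b} do not track. If these terms are deleted, the stationary law is that of the product $X^{(0)}(z)X^{(1)}(z/e)X^{(2)}(z/e^2)\cdots$ of independent copies of $X_1$. Its one-point function is $(1-|z|^2)^{-\sigma^2\Omega_\rho}\mathrm{Id}_V$, the expression in \cite[Proposition 3.3]{Bav26b}. We neither use nor claim this exact formula under \eqref{eq:ibp}. In fact, formally taking $F=\bar\beta_{b,1}$ in \eqref{eq:ibp} gives $\E|\beta_{b,1}|^2=1/\check\kappa$, while the formula corresponds to $1/(\check\kappa+\check h)$.

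The difference has no effect on Theorem \ref{thm:main} or on its exponent. Without the terms $m=0$, the kernel $P$ becomes $P-1$, and $|P-1|\leq P+1$. Sections \ref{subsec:martingale} and \ref{subsec:end} then apply with $e^{-t}\Phi_t$ in the definition of $Y_t$, with $e^t\Phi_t$ in \eqref{eq:gronwall}, and with $R$ changed by a constant factor.
\end{remark}

\end{document}
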